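\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that multisections with small\\ pants distance are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aranda, Blackwell, Gulati, Karimi, Kim, Meyer, and Pongtanapaisan proved that a
($4$-manifold, surface) pair is standard when its pants distance is small. We give a short proof, based on a multicurve shared by the two ends of any efficient pair. The argument treats the bounds $\Lcal_n^*\le 1$ and $\Lcal_3^*\le 2$ together, and it does not use the classification of genus two trisections. We also reprove their lower bound for c-irreducible trisections, and we extend their classification of $(2,1)$-quadrisections from distance six to distance eight.
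\end{abstract}

\section{Introduction}

Hempel measured the complexity of a Heegaard splitting by the distance between its two disk sets in the curve complex \cite{Hem}. Johnson and Zupan obtained related invariants by working with pants decompositions \cite{Joh,Zup}. Kirby and Thompson \cite{KT} carried the idea to the trisections of Gay and Kirby \cite{GK}, and versions for surfaces in $S^4$ were developed in \cite{BCTT,APZ}.

Aranda, Blackwell, Gulati, Karimi, Kim, Meyer, and Pongtanapaisan \cite{ABG} defined an invariant $\Lcal_n^*(X,F)$ for a surface $F$ in an arbitrary closed $4$-manifold $X$. Their main theorem says that small values of this invariant force both $X$ and $F$ to be standard. This note gives a shorter proof of that theorem.

\subsection{Comparison to previous proofs}

The proof in \cite{ABG} describes efficient pairs by an induction over four kinds of reducing sphere. Two more inductions then handle the values $\Lcal_n^*\le1$ and $\Lcal_n^*=2$. The second value also calls for the classifications of genus two trisections \cite{MZb}, of $3$-bridge trisections \cite{MZa}, and of $(1,1)$-bridge trisections \cite{MZc}, and for a computation of the invariants of the line and the conic in $\CP^2$. The earlier proof for surfaces in $S^4$ \cite[Theorem 3.5]{APZ} is also inductive and uses the $3$-bridge classification. We replace all of this with three steps.

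\begin{framed}
\textbf{Step 1}: One Euler characteristic count describes every efficient pair (Lemma~\ref{lem:count}).

\textbf{Step 2}: Each pants decomposition in a disk set contains a canonical multicurve, its \emph{frame}. The two ends of an efficient pair have the same frame (Lemma~\ref{lem:frame}).

\textbf{Step 3}: When the invariant is small, one frame is passed around to all the tangles. Cutting along it leaves only the smallest multisections (Theorem~\ref{thm:decomp}).
\end{framed}

The idea of surgering along the common curves of a pair is taken from \cite{Joh,Zup,BCTT,ABG}. It was also observed in \cite[Section 6.1]{ABG} that an efficient pair fixes cut curves and boundaries of one-holed tori. What is new here is the count on all pieces at once, and the frame, which makes it unnecessary to follow curves that move inside a disk set. No result of \cite{ABG} is assumed.

\subsection{Detection results}

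\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{ABG}}]\label{thm:main}
Let $X$ be a closed $4$-manifold without $S^1\times S^3$ summands, and let $F\subset X$ be a closed surface. Suppose that $\Lcal_n^*(X,F)\le1$ for some $n\ge3$, or that $\Lcal_3^*(X,F)\le2$. Then $F$ is smoothly unknotted and
$X\cong\#^iS^2\times S^2\,\#^j\CP^2\,\#^k\overline{\CP^2}$ for some $i,j,k\geq0$.
\end{theorem}

\begin{proof}
The invariant is a sum $d_1+\dots+d_n$ of cyclically indexed non-negative integers coming from an $n$-section $\Tcal$ of $(X,F)$. Under either hypothesis, $n-2$ consecutive terms vanish. So $\Tcal$ is completely decomposable by Theorem~\ref{thm:decomp}, and Proposition~\ref{prop:standard} gives the conclusion.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete by the end of Section~\ref{sec:small}. The rest of the paper applies the same count to two other results of \cite{ABG}. The first is their genus bound, which we prove in Section~\ref{sec:irred}.

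\begin{theorem}[{\cite[Section 6.2]{ABG}}]\label{thm:bound}
If $\Tcal$ is a c-irreducible $(g,b)$-bridge trisection of $(X,F)$ and $(g,b)\ne(0,2)$, then
\[\Lcal_3^*(\Tcal)\ge 7(g-1)-\chi(X)+4b+\chi(F).\]
\end{theorem}

The exclusion is needed: the $2$-bridge trisection with slopes $0,0,\infty$ is c-irreducible and has $\Lcal_3^*=0$, while the right side equals $1$. Theorem 1.3 of \cite{ABG} applies this inequality to minimal trisections of prime pairs. We do not revisit that deduction.

\subsection{Classification of genus two quadrisections}

Let $S_p$ and $S_p'$ be the two results of surgery on a loop that winds $p\ge0$ times around $S^1\times S^3$ \cite{Pao,Mei}. For $p\ge2$ these are the spun lens space and its sibling, which \cite{ABG} calls the twisted spin. For $p=1$ both are $S^4$. For $p=0$ they are the connected sums of $S^1\times S^3$ with the two $S^2$-bundles over $S^2$. In Section~\ref{sec:quad} we prove the following, which is \cite[Theorem 1.5]{ABG} with the bound six raised to eight.

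\begin{theorem}\label{thm:quad}
Let $\Tcal$ be a $(2,1)$-quadrisection of $X$ with $\Lcal_4^*(\Tcal)\le8$. Then $X$ is diffeomorphic to $S_p$ or $S'_p$ for some $p\geq 0$, or to $S^1\times S^3\,\#^iS^2\times S^2\,\#^j\CP^2\,\#^k\overline{\CP^2}$.
\end{theorem}

The manifolds $S_p$ and $S_p'$ also appear in the classification of weakly reducible genus three trisections by Aranda and Zupan \cite{AZ}, which we do not use.

\section{Background and preliminaries}

Everything is smooth, and $X$ is closed, connected, and orientable. The surface $F$ may be empty, disconnected, or non-orientable. It is \emph{unknotted} if it lies in a $4$-ball as a split union of connected sums of standard spheres, tori, and projective planes.

\subsection{Complexes of curves}

Let $(H,T)$ be a trivial tangle with $b$ arcs in a genus $g$ handlebody, and let $\Sigma$ be $\partial H$ punctured at $\partial T$. A \emph{shadow system} is a union of disjoint arcs in $\partial H$ onto which $T$ can be pushed. If a curve bounds a disk in $H$ and meets a shadow system $m$ times, then it bounds a disk meeting $T$ in $m$ points.

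A \emph{c-disk} is a disk in $H$ that meets $T$ at most once and has essential boundary in $\Sigma$. We call its boundary \emph{even} if the disk misses $T$ (a compressing disk), and \emph{odd} otherwise (a cut disk). No curve is both, because a sphere in $H$ meets $T$ an even number of times. The \emph{holes} of a subsurface are its punctures and its boundary curves, counted with multiplicity. Punctures count as odd.

We use a standard consequence of innermost circle and outermost arc arguments (see \cite[Section 3]{TT}): disjoint curves that bound c-disks bound disjoint c-disks, and cutting along these disks yields trivial tangles in handlebodies. In particular, each resulting piece of $\Sigma$ has an even number of odd holes.

The surface $\Sigma$ is \emph{admissible} if $3g+2b-3>0$, and this is then the number of curves in a pants decomposition. In the \emph{dual curve graph}, two pants decompositions are adjacent when they differ in one curve. Its metric $d^*$ therefore satisfies $d^*(P,P')\ge|P\setminus P'|$. The \emph{disk set} $\Dcal(H,T)$ consists of the pants decompositions all of whose curves bound c-disks.

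\subsection{Multisections}

A \emph{$(g,k;b,c)$-splitting} is a pair of trivial tangles $(H,T)\cup_\Sigma(H',T')$, of genus $g$ and with $b$ arcs each, whose union is a $c$-component unlink in $\#^kS^1\times S^2$. An \emph{efficient pair} for the splitting is a pair $(P,P')\in\Dcal(H,T)\times\Dcal(H',T')$ that minimizes $d^*(P,P')$.

A \emph{$(g,b)$-bridge $n$-section} $\Tcal$ of $(X,F)$ divides $X$ into sectors $X_i\cong\natural^{k_i}S^1\times B^3$, indexed modulo $n$ and arranged around a central surface $\Sigma$ \cite{GK,MZc,IN,IKLM}. Each $X_i$ meets $F$ in $c_i$ boundary-parallel disks, and its boundary is a $(g,k_i;b,c_i)$-splitting $(H_i,T_i)\cup_\Sigma(H_{i+1},T_{i+1})$. The union of the tangles is the \emph{spine}. Any cyclic sequence of tangles whose consecutive unions are such splittings is a spine, and it determines $(X,F)$ up to diffeomorphism; see \cite{LP} and \cite[Section 2]{MZc}.

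Write $\Dcal_i=\Dcal(H_i,T_i)$, and choose an efficient pair $(P_i,P_i')\in\Dcal_i\times\Dcal_{i+1}$ for each sector. Both $P'_{i-1}$ and $P_i$ lie in $\Dcal_i$, and we set
\[d_i=d^*(P'_{i-1},P_i).\]
Following \cite{ABG}, $\Lcal_n^*(\Tcal)$ is the minimum of $d_1+\dots+d_n$ over all such choices. It is taken to be zero if $\Sigma$ is not admissible. The invariant $\Lcal_n^*(X,F)$ is the minimum of $\Lcal_n^*(\Tcal)$ over the $n$-sections of minimal complexity $(g,b)$. Our arguments apply to every $n$-section, minimal or not.

\subsection{New from old: c-reductions}

\begin{lemma}\label{lem:surgery}
Let $C$ be a multicurve whose curves bound c-disks on both sides of a $(g,k;b,c)$-splitting. Each curve of $C$ has the same parity on both sides. Surgery along the corresponding spheres produces a $(g_j,k_j;b_j,c_j)$-splitting for each component $W_j$ of $\Sigma\setminus C$, where $W_j$ has genus $g_j$ and $2b_j$ odd holes. Moreover,
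\[\sum_j(g_j-k_j+b_j-c_j)=g-k+b-c.\]
\end{lemma}

\begin{proof}
Choose the spheres to be disjoint and surger them one at a time. The unlink is null-homologous, so it meets the next sphere $S$ in zero or two points. This gives the claim about parity. After innermost circles are removed, the spanning disks of the unlink meet $S$ in at most one arc. Cutting them along this arc shows that the new link is an unlink. It also shows that the totals of $b$ and $c$ both increase by one for an odd curve, and are unchanged for an even curve. The new $3$-manifolds are connected summands of the old one. The totals of $g$ and $k$ are unchanged if $S$ separates, and both drop by one otherwise.
\end{proof}

A curve is \emph{c-reducing} for $\Tcal$ if it bounds a c-disk in every tangle, and $\Tcal$ is \emph{c-irreducible} if it has no such curve. By Lemma~\ref{lem:surgery}, cutting along disjoint c-reducing curves yields a multisection for each complementary component. Since spines determine pairs, a separating c-reducing curve writes $(X,F)$ as a distant sum (if it is even) or as a connected sum of pairs (if it is odd). A non-separating one splits off an $S^1\times S^3$ summand of $X$.

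We call $\Tcal$ \emph{completely decomposable} if cutting along some collection of disjoint c-reducing curves, possibly empty, leaves only multisections with
\[(g,b)\in\{(0,0),(0,1),(0,2),(1,0)\}.\]
The first two types are $S^4$ containing the empty surface or an unknotted sphere. For genus one the next lemma is known \cite{IN,IKLM}, and for two bridges it is stated in \cite[Section 2.3]{ABG}; see also \cite{AE}. We include a proof, which adapts the usual Farey graph argument.

\begin{lemma}\label{lem:farey}
A $(0,2)$-multisection describes an unknotted surface in $S^4$. A $(1,0)$-multisection describes $S^1\times S^3$ or a connected sum of copies of $S^2\times S^2$ and $\pm\CP^2$.
\end{lemma}

\begin{proof}
A $(0,2)$-spine is a cyclic sequence of rational tangles, and consecutive slopes $v_i,v_{i+1}$ are equal or adjacent in the Farey graph. A sector between equal slopes is a product and can be deleted. A constant sequence gives the unlink of two spheres. We may therefore assume that consecutive slopes are distinct. Each sector then contains a single disk, so $F$ is connected. We induct on the length $n\geq2$. For $n=2$ we get an unknotted sphere.

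For $n\geq3$, let $v_i$ be the largest of the slopes with largest denominator, where $\infty=1/0$. If this denominator is at least two, then $v_{i-1}$ and $v_{i+1}$ are among the two Farey parents of $v_i$. If it is one, they lie in $\{v_i-1,\infty\}$. In both cases they are adjacent or equal.

If they are adjacent, the $3$-sphere $H_{i-1}\cup H_{i+1}$ meets $F$ in an unknot. So $F$ is the connected sum of the surface obtained by deleting $v_i$ and the surface with slopes $v_{i-1},v_i,v_{i+1}$. The first is unknotted by induction, and the second is a standard projective plane \cite{MZa}.

If they are equal, then $n\geq 4$. Let $F_0$ be the connected unknotted surface obtained by deleting $v_i$ and $v_{i+1}$. Near $H_{i-1}$ it is the product $T_{i-1}\times[-1,1]\subset B^3\times[-1,1]$. Since $v_{i-1}$ and $v_i$ are adjacent, a band $\beta$ parallel to $\partial B^3$ joins the two arcs of $T_{i-1}$ and turns this tangle into $T_i$. Surger $F_0$ along the $1$-handle $\beta\times[-\frac12,\frac12]$. The result meets $B^3\times\{0\}$ in $T_i$, and it meets each half of $B^3\times[-1,1]$ in a boundary-parallel disk. It thus has the same spine as $F$. When the group of a connected surface is generated by a meridian, every $1$-handle attached to it is trivial \cite[Section 2]{BS}. Hence $F$ is the connected sum of $F_0$ with a standard torus or Klein bottle, and so it is unknotted.

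Finally, a $(1,0)$-multisection is the double branched cover of the $(0,2)$-multisection with the same slopes. The double covers of $S^4$ branched along the two-sphere unlink, the standard torus, and the standard projective planes are $S^1\times S^3$, $S^2\times S^2$, and $\pm\CP^2$. Connected sums lift to connected sums.
\end{proof}

\begin{proposition}\label{prop:standard}
Suppose $(X,F)$ has a completely decomposable multisection and $X$ has no $S^1\times S^3$ summand. Then $F$ is unknotted and $X\cong\#^iS^2\times S^2\,\#^j\CP^2\,\#^k\overline{\CP^2}$.
\end{proposition}

\begin{proof}
All the c-reducing curves separate, so $(X,F)$ is built from the pieces by distant sums and connected sums. These operations preserve unknottedness, and no piece is $S^1\times S^3$. Now apply Lemma~\ref{lem:farey}.
\end{proof}

\section{Properties of efficient pairs}

Fix a $(g,k;b,c)$-splitting $(Y,U)=(H,T)\cup_\Sigma(H',T')$ with $\Sigma$ admissible, and put
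\[\delta=g-k+b-c.\]
We need three classical theorems.
\begin{enumerate}
\item If $Y\setminus U$ is reducible, then some essential sphere in $Y\setminus U$ meets $\Sigma$ in a single curve (Haken's lemma for links \cite{HSb}).
\item Every Heegaard splitting of $S^3$ is obtained from the genus zero splitting by stabilizations \cite{Wal}.
\item Every bridge splitting of the unknot in $S^3$ is obtained from the genus zero, one-bridge splitting by stabilizations and perturbations \cite{HSa}.
\end{enumerate}
Apply (1) repeatedly, noting that a non-separating sphere splits off a genus one splitting of $S^1\times S^2$, and then apply (2) and (3). This writes our splitting as a distant sum of $k$ genus one splittings of $S^1\times S^2$, $g-k$ genus one splittings of $S^3$, and $c$ genus zero splittings of the unknot. In each of the last summands, the shadows of $T$ and $T'$ are the alternate sides of an embedded polygon.

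\begin{lemma}\label{lem:upper}
An efficient pair satisfies $d^*(P,P')\le\delta$.
\end{lemma}

\begin{proof}
We construct $Q\in\Dcal(H,T)$ and $Q'\in\Dcal(H',T')$ at distance at most $\delta$. The surface $\Sigma$ is the union of a planar surface, $g$ one-holed tori, and $c$ disks that each contain one polygon. Put the boundary of the planar surface, and a pants decomposition of it, into both $Q$ and $Q'$. In each torus, add the meridian of $H$ to $Q$ and the meridian of $H'$ to $Q'$. These differ in $g-k$ of the tori.

Now take a polygon with vertices $p_1,\dots,p_{2m}$, where $p_1p_2$ is a shadow of $T$. Add to $Q$ the nested curves $y_2,\dots,y_{2m-1}$, where $y_l$ encircles the path $p_1\cdots p_l$. For odd $l$, the curve $y_l$ meets the shadows of each tangle once. For even $l$, it misses the shadows of $T$. Add the same curves to $Q'$, but for $1\le l<m$ replace $y_{2l}$ by the curve encircling the side $p_{2l}p_{2l+1}$.

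Discard inessential and repeated curves. Each replacement is an edge of the dual curve graph, and there are $(g-k)+(b-c)$ replacements.
\end{proof}

Call a subsurface a \emph{block} if it is a one-holed torus whose hole is even, or a four-holed sphere whose four holes are odd. The next lemma takes the place of \cite[Lemma 5.1]{ABG}.

\begin{lemma}\label{lem:count}
If $(P,P')$ is efficient, then $d^*(P,P')=|P\setminus P'|=\delta$, and every component of $\Sigma\setminus(P\cap P')$ is a pair of pants or a block.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:surgery} to $C=P\cap P'$, and let $e_j$ be the number of even holes of $W_j$. The interior of $W_j$ contains $3g_j-3+2b_j+e_j$ curves of $P$, and together these curves make up $P\setminus P'$. By Lemma~\ref{lem:upper},
\[0\ \ge\ d^*(P,P')-\delta\ \ge\ |P\setminus P'|-\delta\ =\ \sum_j\,(2g_j+k_j+b_j+c_j+e_j-3).\]
We check that each term is non-negative.

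If $b_j\le1$, then $c_j=b_j$, so the term equals $k_j-\chi(W_j)-1\geq0$. It can vanish only if $\chi(W_j)=-1$. Then $W_j$ is a pair of pants or a one-holed torus, and in the latter case its hole is even.

If $b_j\ge2$, then $c_j\ge1$, so the term is at least $2g_j+e_j+(b_j-2)\ge0$. It can vanish only if $W_j$ is a sphere with four odd holes and no others.

Therefore every term vanishes and both inequalities are equalities.
\end{proof}

\begin{definition}
Let $P\in\Dcal(H,T)$. For $x\in P$, let $W_P(x)$ be the component containing $x$ when $\Sigma$ is cut along $P\setminus\{x\}$. It is a one-holed torus or a four-holed sphere. We say that $x$ is \emph{loose} if $W_P(x)$ is a block. The \emph{frame} $\Fr(P)$ is the set of curves of $P$ that are not loose.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $P\in\Dcal(H,T)$.
\begin{enumerate}
\item Every loose curve $x$ is even, and no boundary curve of $W_P(x)$ is loose. Consequently $\Fr(P)$ cuts $\Sigma$ into pairs of pants and blocks.
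\item If $(P,P')$ is efficient, then $\Fr(P)=\Fr(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $W_P(x)$ is a sphere, then $x$ cobounds a pair of pants with two odd holes, so $x$ is even. If it is a torus and $x$ were odd, then the ball cut off by the c-disks would contain an arc of $T$ joining the two sides of the cut disk of $x$. This would be a closed component of $T$. So $x$ is even in both cases.

Let $y$ be a boundary curve of $W_P(x)$. If $W_P(x)$ is a sphere, then $y$ is odd, and so it is not loose. If $W_P(x)$ is a torus, then $W_P(y)$ is a four-holed sphere having the even curve $x$ as a hole, and again $y$ is not loose.

(2) Cut $\Sigma$ along $P\cap P'$. By Lemma~\ref{lem:count}, each curve of $P\setminus P'$ is the only curve of $P$ inside one of the resulting blocks, so it is loose. The same holds for $P'\setminus P$. Now let $y\in P\cap P'$. If $y$ lies on the boundary of one of these blocks, then by (1) it is loose in neither $P$ nor $P'$. Otherwise $W_P(y)=W_{P'}(y)$, and the holes of this subsurface have the same parities for both tangles by Lemma~\ref{lem:surgery}. So $y$ is loose in both or in neither.
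\end{proof}

\section{Lower bounds for \texorpdfstring{$\Lcal_n^*$}{L*}}

\subsection{Multisections with small invariant}\label{sec:small}

\begin{theorem}\label{thm:decomp}
Let $\Tcal$ be a bridge $n$-section. If, for some choice of efficient pairs, $n-2$ cyclically consecutive terms $d_i$ vanish, then $\Tcal$ is completely decomposable.
\end{theorem}

\begin{proof}
If $\Sigma$ is not admissible, then $(g,b)$ is $(0,0)$, $(0,1)$, or $(1,0)$, and there is nothing to prove. Otherwise, relabel so that $d_2=\dots=d_{n-1}=0$. This means that $P'_{i-1}=P_i$ in $\Dcal_i$ for $2\le i\le n-1$. By Lemma~\ref{lem:frame}(2),
\[\Fr(P_1)=\Fr(P_1')=\Fr(P_2)=\dots=\Fr(P_{n-1})=\Fr(P'_{n-1}).\]
The decompositions $P_1,\dots,P_{n-1},P'_{n-1}$ lie in $\Dcal_1,\dots,\Dcal_n$, so every curve of this common frame is c-reducing. Cut along all of them. By Lemma~\ref{lem:frame}(1), the pieces are pairs of pants and blocks. A pair of pants carries a multisection with $(g,b)=(0,0)$ or $(0,1)$, and a block carries one with $(g,b)=(1,0)$ or $(0,2)$.
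\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. Note that the two remaining terms $d_i$ may be arbitrarily large.

\subsection{c-irreducible trisections}\label{sec:irred}

The strategy here, including the step of pushing a curve across a puncture, is that of \cite[Sections 2.3 and 6.2]{ABG}.

\begin{lemma}\label{lem:three}
Let $\Tcal$ be a bridge trisection with $(g,b)\neq(0,2)$. If some curve $x$ lies in $P_1\cap P_1'\cap P_2$, then $\Tcal$ has a c-reducing curve.
\end{lemma}

\begin{proof}
If $x\in P_2'$, then $x$ is itself c-reducing. Otherwise $x$ lies inside a block $W$ of $\Sigma\setminus(P_2\cap P_2')$. It is then even for $T_2$, and hence for $T_1$. If $W$ is a torus, then $\partial W\in P_2\cap P_2'$ is a band sum of two copies of $x$, so $\partial W$ is c-reducing.

Suppose $W$ is a sphere. Cutting $T_3$ along the c-disks of $P_2'$ leaves balls with at most one trivial arc each. So $T_3$ has a shadow system $s$ that meets each pair of pants of $P_2'$ in one arc joining its odd holes, or not at all. After surgery, $W$ carries a $2$-bridge unlink with two distinct slopes, which must be Farey neighbors. We may therefore assume that each of the two arcs of $s\cap W$ crosses $x$ once.

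Choose a subarc $\alpha\subset s$ from $x$ to a puncture, with interior disjoint from $x$. Push $x$ along $\alpha$ and across the puncture to get a curve $y$. Then $y$ bounds once-punctured disks for $T_1$ and $T_2$. It bounds a disk in $H_3$, as $x$ does, and it meets $s$ once. So it also bounds a once-punctured disk for $T_3$. Thus $y$ is c-reducing unless it is inessential, and this happens only if $\alpha$ lies in a twice-punctured disk $\Delta$ bounded by $x$.

Since $(g,b)\ne(0,2)$, there is at most one such $\Delta$. Its two punctures lie on different arcs of $s$. Indeed, an arc of $s$ joining them would leave $W$ through an odd curve $z\in P_2\cap P_2'$. Together with the shadow of $T_2$ in $\Delta$, it would describe a component of the unlink $T_2\cup T_3$ that meets the sphere of $z$ once, which is impossible. So each of these two arcs crosses $x$ once and ends outside $\Delta$, and we can choose $\alpha$ outside $\Delta$.
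\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
If $\Sigma$ is not admissible, the right side is at most zero. Otherwise, by Lemma~\ref{lem:three}, no curve of $P_i\cap P_i'$ lies in $P_{i+1}$. Lemma~\ref{lem:count} then gives
\[d_{i+1}\ge|P_i\cap P_i'|=(3g+2b-3)-(g-k_i+b-c_i).\]
Sum over $i$, and substitute $\chi(X)=2+g-\sum k_i$ and $\chi(F)=\sum c_i-b$.
\end{proof}

\section{Genus two quadrisections}\label{sec:quad}

Let $\Tcal$ be a $(2,1)$-quadrisection, so that $g=2$, $F=\emptyset$, and every $k_i=1$. Fix efficient pairs realizing $\Lcal_4^*(\Tcal)$. By Lemma~\ref{lem:count}, $P_i$ and $P_i'$ differ only inside a one-holed torus. So $P_i\cap P_i'$ consists of the separating boundary of this torus and a non-separating curve $r_i$. The curve $r_i$ is a meridian of both $H_i$ and $H_{i+1}$.

Since the splitting of $\partial X_i$ is standard, $X_i$ is a thickening of either of its two handlebodies with one $2$-handle attached. Hence the union of two adjacent sectors is $S^1\times B^3$ with one $2$-handle attached.

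\subsection{Curves in genus two surfaces}

\begin{lemma}\label{lem:two}
If $d_i\le2$, then $r_{i-1}=r_i$ or $X\cong S^4$.
\end{lemma}

\begin{proof}
We first show that $r_{i-1}$ and $r_i$ are equal or disjoint. Write $P'_{i-1}=\{\sigma,u,v\}$ and $P_i=\{\sigma',u',v'\}$, with $\sigma$ and $\sigma'$ separating. A one-holed torus contains at most one non-separating meridian of $H_i$, because meridians have algebraic intersection number zero. So if $\sigma=\sigma'$, the two decompositions agree. Otherwise, since they share a curve, we may assume $u=u'$. If also $v=v'$, the claim holds. If not, the middle vertex of a geodesic consists of $u$, one of $\sigma,v$, and one of $\sigma',v'$. It cannot contain $\sigma$, since its third curve would then be $v\notin P_i$. Likewise it cannot contain $\sigma'$. So it is $\{u,v,v'\}$, and the claim follows.

Suppose now that $r=r_{i-1}$ and $t=r_i$ are distinct. They then form a cut system for $H_i$. Compressing $H_i\cup H_{i+1}$ along $t$ leaves a genus one splitting of $S^3$. Hence $H_{i+1}$ has a cut system $\{t,t'\}$ with $|t'\cap r|=1$. Similarly, $H_{i-1}$ has a cut system $\{r,r'\}$ with $|r'\cap t|=1$. Slide $r'$ over $r$, along subarcs of $t'$, until it misses $t'$. This does not change $r'\cap t$. The result is the standard diagram of $S^3$, so $H_{i-1}\cup H_{i+1}\cong S^3$.

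This $3$-sphere divides $X$ into two halves, each made of $S^1\times B^3$ and one $2$-handle. A knot in $S^3$ with a surgery to $S^1\times S^2$ is the $0$-framed unknot \cite{Gab}. Turning each half upside down and using \cite{LP}, we find that it is a ball. So $X\cong S^4$ by \cite{Cer}.
\end{proof}

The next lemma is a classical wave argument; compare \cite{CK}.

\begin{lemma}\label{lem:wave}
Let $H$ and $H'$ be genus two handlebodies with common boundary $\Sigma$. If two non-isotopic non-separating curves $r$ and $r'$ are meridians of both, then $H$ and $H'$ have the same meridians.
\end{lemma}

\begin{proof}
If $r$ and $r'$ are disjoint, they form a common cut system. Otherwise, put them in minimal position and compress along $r$. This gives a torus with two scars, which bounds solid tori $V\subset H$ and $V'\subset H'$. Call an arc of $r'\setminus r$ a \emph{wave} if both its ends lie on one scar. A wave closes up across its scar to a loop in the torus.

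An outermost subdisk of the disk bounded by $r'$ in $H$ gives a wave whose loop bounds a disk in $V$. The same holds for $H'$ and $V'$. The two scars carry equally many endpoints, so both scars have waves. The loop of every wave is essential in the torus. Otherwise, by minimality, the wave would cut off a disk containing the other scar, and the waves at that scar would form bigons with $r$.

Waves at different scars give disjoint loops, so all the loops have the same slope. This slope is the meridian of both $V$ and $V'$. Together with $r$, it gives a common cut system.
\end{proof}

\subsection{Quadrisections with invariant at most eight}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Since $S^4\cong S_1$, we may assume that $X\not\cong S^4$. At least two of the four terms $d_i$ are at most two. By Lemma~\ref{lem:two}, $r_{i-1}=r_i$ for two values of $i$.

\textit{Case 1: some $r_i$ is a meridian of all four handlebodies.} Cutting along it gives $X\cong S^1\times S^3\#X'$, where $X'$ has a genus one quadrisection whose sectors are balls. Then $\chi(X')=4$, so by Lemma~\ref{lem:farey} $X'$ is a connected sum of copies of $S^2\times S^2$ and $\pm\CP^2$.

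\textit{Case 2: no $r_i$ is a meridian of all four handlebodies.} The two values of $i$ cannot be consecutive, so after relabeling we have $r_1=r_2\ne r_3=r_4$. Both curves are meridians of $H_1$ and of $H_3$. By Lemma~\ref{lem:wave}, these two handlebodies have the same meridians.

It follows that $Z=X_1\cup X_2$ is $H_2\times I$ with a $2$-handle attached at each end. The two handles are attached with the surface framing along the same curve, which is dual to a meridian of $H_2$. One of them cancels a $1$-handle, and the other slides off to a $0$-framed unknot. So
\[Z\cong (S^1\times B^3)\,\natural\,(S^2\times D^2),\]
and the same is true of $X_3\cup X_4$. This manifold is obtained from $N=\natural^2S^1\times B^3$ by surgery on the core of one summand. Thus $X$ is obtained by surgery on a loop in $Z\cup_\partial N$. By \cite{LP}, this union does not depend on the gluing map, so it is $S^1\times S^3$. Loops in a $4$-manifold are determined up to isotopy by their homotopy classes, so $X$ is $S_p$ or $S'_p$ for some $p\ge0$.
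\end{proof}

\end{document}
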